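# A short proof of the tail bound for the least non-zero singular value of a non-Hermitian random matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osman proved a tail bound for the least non-zero singular value of $A-z$, where $A$ is a random matrix with independent entries and $z$ is an eigenvalue of $A$ near a given bulk point. We give a short proof of a stronger bound, which holds simultaneously for all $z$ near that point. The only random matrix result we use is the standard local law for a single resolvent. The main idea is to measure the set of bad $z$ by the area that it occupies on a holomorphic curve.

## 1. Introduction

Let $A=(a_{ij})$ be an $N\times N$ matrix with independent real or complex entries satisfying

$$
\mathbb E a_{ij}=0,\qquad \mathbb E|a_{ij}|^2=\frac1N,\qquad \mathbb E|\sqrt N a_{ij}|^p\le C_p\quad(p\in\mathbb N). \tag{1}
$$

The entries need not be identically distributed. Let $s(z)$ denote the second smallest singular value of $A-z$. When $z$ is an eigenvalue, the smallest singular value is zero and $s(z)$ is the next one.

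### Previous results

Osman [O1, Theorem 2.1] proved the following for matrices satisfying (1) whose entries have independent real and imaginary parts. Let $z_1,\dots,z_N$ be the eigenvalues of $A$. For fixed $|z_0|<1$, $r>0$, $\xi>0$ and $0<\epsilon<1/84$,

$$
\mathbb P\Big(\min_{\sqrt N|z_n-z_0|<r}s(z_n)<N^{-1-\epsilon}\Big)\le C\big(N^{-\epsilon}+N^{-1/3+\xi+36\epsilon}\big). \tag{2}
$$

His proof compares $A$ with a matrix that has a Gaussian component. The comparison uses Girko's formula, a least singular value estimate, Lindeberg replacement, and multi-resolvent local laws, including the singular vector overlap bound of [CEHS]. The matrix with a Gaussian component is then analysed in three separate cases, by partial Schur decompositions and supersymmetric integrals.

Dubova, Yang, Yau and Yin [DYYY, Lemma 24] independently obtained a version of (2) for complex i.i.d. matrices. Their route uses the Erdős–Ji estimates for entries with bounded densities [EJ] and the universality of the smallest singular values [CL]. These are the two proofs known to me. Osman later extended his method to the spectral edge [O2].

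### The result

Write $D_r=\{z:|z-z_0|\le r/\sqrt N\}$.

**Theorem 1.** *Assume (1), and fix $\rho<1$, $r>0$ and $\xi>0$. For all $N\ge2$, $|z_0|\le\rho$ and $N^{-1/2}\le\delta\le1$,*

$$
\mathbb P\Big(\min_{z\in D_r}s(z)\le\frac\delta N\Big)\le CN^{\xi}\,\delta^{4\beta-2} \tag{3}
$$

*with $\beta=1$. If also $|\mathbb E\,Na_{ij}^2|\le1-\kappa$ for all $i,j$ and a fixed $\kappa>0$, then (3) holds with $\beta=2$. The constant $C$ depends only on $\rho,r,\xi,(C_p)$ and, in the second case, $\kappa$.*

Taking $\beta=1$, $\delta=N^{-\epsilon}$ and $\xi=\epsilon$ bounds the left side of (2) by $CN^{-\epsilon}$. So Theorem 1 contains (2) in full, and it improves on (2) in three ways.

- The bound is $N^{-2\epsilon+\xi}$, or $N^{-6\epsilon+\xi}$ when $\beta=2$, with no second error term.
- The range $\epsilon<1/84$ becomes $\epsilon\le1/2$.
- The minimum is over all points of the disc, not only the eigenvalues.

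The estimate (2) is the input for the eigenvector theorems of [O1], and Theorem 1 can be substituted for it there. We do not reprove those applications.

### The idea

For a *fixed* $z$, the event $s(z)\lesssim\delta/N$ makes two rows of $A-z$ almost annihilate a plane in the kernel of the other rows. That is four small scalars, which costs about $\delta^{4\beta}$ in probability. Deleting rows in this way is a standard device; see [RV], and [Ng, EJ] for several rows.

The difficulty is that the bad point $z$ is random. We would like to show that one bad point forces a proportion $\delta^2$ of the disc to be bad, and then apply Fubini's theorem. With Lebesgue measure, the obvious Lipschitz bound on $s$ gives only the proportion $\delta^2/N$.

We use instead the area measure of the holomorphic curve that sends $z$ to the graph of $(A-z)/\eta$, where $\eta$ is slightly larger than $1/N$. There are three steps.

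1. One bad point forces a bad set of area about $\delta^2$. This is deterministic (Section 3).
2. The expected area of the whole disc is at most about $1$ (Section 4).
3. Deleting two typical rows at most halves the area density, so the argument for fixed $z$ still applies (Section 5).

Here "about" hides arbitrarily small powers of $N$. Real and complex matrices are treated together, and none of the tools listed above for the earlier proofs is needed.

## 2. Notation and the local law

Norms are Euclidean or operator norms, and inequalities between Hermitian matrices are in the positive semidefinite order. Fix a small $\gamma\in(0,1/4)$ and put

$$
\eta=N^{-1+3\gamma}.
$$

Constants $c,C>0$ may depend on $\gamma$ and on the fixed parameters of Theorem 1, but not on $N$, $z_0$, $z$ or $\delta$. By enlarging $C$ in (3), we may assume that $N$ is large. In particular, $D_{r+2}\subset\{|z|\le\rho'\}$, where $\rho'=(1+\rho)/2$.

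For $\sigma>0$ set

$$
X=X(z)=A-z,\qquad H_\sigma=(X^*X+\sigma^2)^{-1},\qquad K_\sigma=(XX^*+\sigma^2)^{-1}.
$$

For $|z|<1$ and $\sigma\ge0$, let $v=v(z,\sigma)$ be the positive solution of

$$
\frac1v=\sigma+v+\frac{|z|^2}{\sigma+v},\qquad\text{equivalently}\qquad 1+\frac\sigma v-(\sigma+v)^2=|z|^2 .
$$

The first form gives $v\le1$. The left side of the second form has strictly negative derivative in $v$, so $v$ is unique and smooth in $(z,\sigma)$, up to and including $\sigma=0$. By compactness,

$$
c\le v\le1,\qquad|\Delta_zv|\le C\qquad(|z|\le\rho',\ 0\le\sigma\le1). \tag{4}
$$

**Local law** ([AEK, Theorem 5.2]; see also [BYY]). *Assume (1) and let $N$ be large. For each $|z|\le\rho'$ and each $\sigma\in[N^{-1+\gamma},1]$, with probability at least $1-N^{-10}$,*

$$
\max_{i,j}\Big(\big|\sigma(H_\sigma)_{ij}-v\mathbf 1_{i=j}\big|+\big|\sigma(K_\sigma)_{ij}-v\mathbf 1_{i=j}\big|\Big)\le\frac{N^{\gamma/4}}{\sqrt{N\sigma}}, \tag{5}
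$$

$$
|\sigma\operatorname{tr}K_\sigma-Nv|\le\frac{N^{\gamma/4}}{\sigma}. \tag{6}
$$

In [AEK] this is stated for the resolvent of $\begin{pmatrix}0&X\\X^*&0\end{pmatrix}$ at $\mathrm i\sigma$, whose diagonal blocks are $\mathrm i\sigma K_\sigma$ and $\mathrm i\sigma H_\sigma$. It requires only the variance and moment assumptions (A) and (B) of that paper, not the density assumption; see [AEK, Remark 2.1]. Note that it concerns only deterministic $z$ and scales above $1/N$.

### The area density

Let $I\subset\{1,\dots,N\}$ be either empty or a *pair*, meaning a two-element set. Let $J$ be the identity matrix with the rows in $I$ deleted, so that $Y=JX$ is $X$ with those rows deleted. With $L=(YY^*+\eta^2)^{-1}$, define

$$
\Phi_I=\log\det(YY^*+\eta^2),\qquad H^I=(Y^*Y+\eta^2)^{-1},\qquad K^I=J^*LJ,
$$

$$
e_I=\eta^2\operatorname{tr}(H^IK^I)\ge0 .
$$

These functions of $z$ depend only on the rows of $A$ outside $I$. For $I=\varnothing$ we write $\Phi,H,K,e$. Thus $H=H_\eta$, $K=K_\eta$ and $0<e\le N/\eta^2\le N^3$.

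We have $\partial_z\Phi_I=-\operatorname{tr}(LJY^*)$ and $\partial_{\bar z}L=LYJ^*L$. Hence $\partial_{\bar z}\partial_z\Phi_I=\operatorname{tr}[K^I(1-Y^*LY)]$. Since $1-Y^*LY=\eta^2H^I$, this gives

$$
\Delta\Phi_I=4e_I. \tag{7}
$$

The computation is valid for every $\eta>0$.

## 3. One bad point forces a bad set of large area

The first lemma is a form of Lelong's classical lower bound for the area of a holomorphic curve in a ball [Le]. We include a proof.

**Lemma 2.** *Let $f:\mathbb C\to\mathbb C^m\setminus\{0\}$ be a polynomial map, let $w\in\mathbb C$, and put*

$$
q(z)=\frac{|f(w)^*f(z)|^2}{\|f(w)\|^2\|f(z)\|^2}.
$$

*If $0<a<1$ and $\Omega=\{q>1-a\}$ is bounded, then $\int_\Omega\Delta\log\|f\|^2\,d^2z\ge4\pi a$.*

*Proof.* By Sard's theorem and approximation of $a$ from below, we may assume that $1-a$ is a regular value of $q$. Then $\partial\Omega$ is smooth.

Write $f=g+h$, with $g$ parallel and $h$ orthogonal to $f(w)$. Both are polynomial maps, and $h\not\equiv0$ because $\Omega$ is bounded. Put

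$$
\psi=(1-a)\log\|g\|^2+a\log\|h\|^2 .
$$

The logarithm of the norm of a non-zero polynomial map is subharmonic, and $h$ is divisible by $z-w$. So $\Delta\psi$ is a positive measure with an atom of mass at least $4\pi a$ at $w\in\Omega$. Moreover,

$$
\psi-\log\|f\|^2=(1-a)\log q+a\log(1-q).
$$

As a function of $q$, the right side has zero derivative at $q=1-a$. Its gradient in $z$ therefore vanishes on $\partial\Omega$. By the divergence theorem, $\Delta\log\|f\|^2$ and $\Delta\psi$ give the same mass to $\Omega$. ∎

**Lemma 3.** *Let $A$ be any $N\times N$ matrix and let $0<t\le1/4$. If $s(w)\le t\eta$, then*

$$
\int_{|z-w|\le N^{-1/2}}\big(e(z)+N\big)\,\mathbf 1\{s(z)\le6t\eta\}\,d^2z\ \ge\ \pi t^2 .
$$

*Proof.* Consider the $2N\times N$ matrices

$$
M(z)=\begin{pmatrix}X(z)\\ \eta\,1_N\end{pmatrix},\qquad Q(z)=M(z)\big(M(z)^*M(z)\big)^{-1/2}.
$$

The columns of $Q(z)$ are an orthonormal basis of the range of $M(z)$. Let $F(z)$ be the vector of all $N\times N$ minors of $M(z)$. By the Cauchy–Binet formula, $F(w)^*F(z)=\det(M(w)^*M(z))$. In particular, $F$ never vanishes and $\log\|F\|^2=\Phi$.

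We apply Lemma 2 with $a=t^2$ to $f(z)=\big(F(z),\sqrt N(z-w)F(z)\big)$. For this map, using (7),

$$
\Delta\log\|f\|^2=4e+\frac{4N}{(1+N|z-w|^2)^2}\le4(e+N),\qquad q(z)=\frac{|\det(Q(w)^*Q(z))|^2}{1+N|z-w|^2}.
$$

It suffices to show that $q(z)>1-t^2$ implies both $|z-w|\le N^{-1/2}$ and $s(z)\le6t\eta$.

All singular values of $Q(w)^*Q(z)$ are at most $1$. So $q(z)>1-t^2$ gives $N|z-w|^2<t^2/(1-t^2)<1$. It also shows that each of these singular values exceeds $\sqrt{1-t^2}$. Consequently, every vector $y$ in the range of $M(w)$ is within distance $t\|y\|$ of the range of $M(z)$.

Choose a two-dimensional subspace $W\subset\mathbb C^N$ on which $\|X(w)u\|\le t\eta\|u\|$. For $u\in W$, define $u'$ by letting $M(z)u'$ be the orthogonal projection of $M(w)u$ onto the range of $M(z)$. The map $u\mapsto u'$ is linear, and

$$
\|M(z)u'-M(w)u\|\le t\|M(w)u\|\le2t\eta\|u\| .
$$

The lower block gives $\|u'-u\|\le\|u\|/2$, so the vectors $u'$ form a two-dimensional space. The upper block gives $\|X(z)u'\|\le3t\eta\|u\|\le6t\eta\|u'\|$. By the min–max principle, $s(z)\le6t\eta$. ∎

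## 4. The total area is small

As in proofs of the local circular law, we integrate (6) over $\sigma$. Only $\sigma\ge\eta$ occurs, so no least singular value estimate is needed.

**Lemma 4.** *For every pair $I$, we have $\ \mathbb E\int_{D_{r+1}}(e_I+N)\,d^2z\le CN^\gamma$.*

*Proof.* On $D_{r+2}$ define

$$
\Psi(z)=\log\det(XX^*+1)-2N\int_\eta^1v(z,\sigma)\,d\sigma .
$$

By (7) with $1$ in place of $\eta$, the first term has Laplacian $4\operatorname{tr}(H_1K_1)\in[0,4N]$. Together with (4), this gives $|\Delta\Psi|\le CN$.

Since $\partial_\sigma\log\det(XX^*+\sigma^2)=2\sigma\operatorname{tr}K_\sigma$, the estimate (6) yields

$$
\mathbb E|\Phi-\Psi|\le2\int_\eta^1\mathbb E|\sigma\operatorname{tr}K_\sigma-Nv|\,d\sigma\le CN^{\gamma/4}\log N .
$$

On the event where (6) fails, we used the deterministic bound $|\sigma\operatorname{tr}K_\sigma-Nv|\le N/\sigma$.

Next, $\Phi-\Phi_I=\log\det S$, where $S$ is the $2\times2$ Schur complement of $YY^*+\eta^2$ in $XX^*+\eta^2$. It satisfies $\eta^2\le S\le\|X\|^2+\eta^2$. Since $\mathbb E\|X\|^2\le\mathbb E\operatorname{tr}XX^*\le2N$, Jensen's inequality gives $\mathbb E|\Phi-\Phi_I|\le C\log N$. Hence $\mathbb E|\Phi_I-\Psi|\le CN^\gamma$ at each point of $D_{r+2}$.

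By rescaling a fixed bump function, choose a smooth $\chi\ge0$ that equals $1$ on $D_{r+1}$, is supported in $D_{r+2}$, and satisfies $\int\chi\le C/N$ and $\int|\Delta\chi|\le C$. By (7), the positivity of $e_I$ and integration by parts,

$$
4\,\mathbb E\int_{D_{r+1}}e_I\le\mathbb E\int\chi\,\Delta\Phi_I=\mathbb E\int\chi\,\Delta\Psi+\mathbb E\int(\Phi_I-\Psi)\,\Delta\chi\le CN^\gamma .
$$

Finally, $\int_{D_{r+1}}N\,d^2z=\pi(r+1)^2$. ∎

## 5. The estimate at a fixed point

We first need a small-ball bound. It follows from Esseen's inequality [Es], [TV, Lemma 7.17]: for a random vector $Z\in\mathbb R^d$ and $R>0$,

$$
\sup_y\mathbb P(\|Z-y\|\le R)\le C_dR^d\int_{\|\theta\|\le1/R}|\mathbb E\exp(\mathrm i\,\theta\cdot Z)|\,d\theta. \tag{8}
$$

**Lemma 5.** *Let $x=(x_1,\dots,x_N)$ be a row of $\sqrt NA$. Let $V$ be a deterministic $N\times2$ matrix with orthonormal columns, all of whose rows have norm at most $b$. Then, with $\beta$ as in Theorem 1,*

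$$
\sup_{y\in\mathbb C^2}\mathbb P(\|xV-y\|\le b)\le Cb^{2\beta}.
$$

*Proof.* Regard the row vector $xV\in\mathbb C^2$ as a vector in $\mathbb R^4$. For a row vector $\theta\in\mathbb C^2$, the real inner product of $\theta$ and $xV$ is

$$
\theta\cdot xV=\sum_j\zeta_j,\qquad \zeta_j=\operatorname{Re}(x_j\alpha_j),\qquad\alpha=V\theta^* .
$$

The $\zeta_j$ are independent and centred. Also $\sum_j|\alpha_j|^2=\|\theta\|^2$ and $|\alpha_j|\le b\|\theta\|$.

We claim that $\sum_j\mathbb E\zeta_j^2\ge c\|\theta\|^2$ on a real subspace $\Theta$ of dimension $2\beta$. The $4\times4$ covariance matrix of $xV$ has trace $2$, and its norm is at most $1$ because $\mathbb E\zeta_j^2\le|\alpha_j|^2$. So its second largest eigenvalue is at least $1/3$, which proves the claim for $\beta=1$. For $\beta=2$, the claim follows from

$$
\mathbb E\zeta_j^2=\tfrac12\big(|\alpha_j|^2+\operatorname{Re}(\alpha_j^2\,\mathbb Ex_j^2)\big)\ge\tfrac\kappa2|\alpha_j|^2 .
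$$

Let $\zeta_j'$ be an independent copy of $\zeta_j$. The inequality $\cos u\le1-u^2/2+|u|^3/6$ gives

$$
|\mathbb E\exp(\mathrm i\zeta_j)|^2=\mathbb E\cos(\zeta_j-\zeta_j')\le\exp\big(-\mathbb E\zeta_j^2+C|\alpha_j|^3\big).
$$

Multiply over $j$ and use $\sum_j|\alpha_j|^3\le b\|\theta\|^3$. For a small constant $c_1\in(0,1)$ we obtain

$$
|\mathbb E\exp(\mathrm i\,\theta\cdot xV)|\le\exp(-c\|\theta\|^2/4)\qquad(\theta\in\Theta,\ \|\theta\|\le c_1/b).
$$

Now apply (8) to the orthogonal projection of $xV$ onto $\Theta$, with $d=2\beta$ and $R=b/c_1$. ∎

**Lemma 6.** *Let $N^{-1/2}\le\delta\le1$. For every $z\in D_{r+1}$,*

$$
\mathbb E\big[(e(z)+N)\,\mathbf 1\{s(z)\le6\delta/N\}\big]\le CN^{2\gamma}(\delta N^\gamma)^{4\beta}\,\frac1{N^2}\sum_{|I|=2}\mathbb E\big[e_I(z)+N\big].
$$

*Proof.* We omit $z$ from the notation. Put

$$
\sigma_0=N^{-1+\gamma},\qquad\sigma_1=\delta N^{-1/2+\gamma}\in[\sigma_0,1],\qquad b=\sqrt N\sigma_1=\delta N^\gamma .
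$$

Let $\mathcal G$ be the event that (5) holds at the three scales $\sigma_0$, $\sigma_1$ and $\eta$. Then $\mathbb P(\mathcal G^c)\le3N^{-10}$.

For each pair $I$, choose an $N\times2$ matrix $V^I$ with orthonormal columns that is annihilated by the $N-2$ rows of $X$ outside $I$. Choose it as a measurable function of those rows, for example by applying Gram–Schmidt to the columns of the projection onto their common kernel. Define the event

$$
\mathcal B_I=\big\{\|XV^I\|\le\sigma_1,\ \text{and every row of }V^I\text{ has norm at most }b\big\}.
$$

Condition on the rows outside $I$. This fixes $V^I$ and $e_I$. The two rows of $\sqrt NXV^I$ indexed by $I$ are then independent, and each has the form $xV^I-y$ with $y$ fixed. Applying Lemma 5 to each of them gives

$$
\mathbb E\big[(e_I+N)\mathbf 1_{\mathcal B_I}\big]\le Cb^{4\beta}\,\mathbb E[e_I+N]. \tag{9}
$$

The next three steps are deterministic and take place on the event $\mathcal G\cap\{s\le6\delta/N\}$.

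**(a) Almost null vectors are flat.** Let $\sigma\in\{\sigma_0,\sigma_1\}$, and let $V$ have orthonormal columns with $\|XV\|\le\sigma$. Then $\|H_\sigma^{-1/2}V\|^2\le2\sigma^2$. Writing $V=H_\sigma^{1/2}(H_\sigma^{-1/2}V)$ and using (4) and (5), we find that the $j$th row of $V$ has squared norm at most

$$
2\sigma^2(H_\sigma)_{jj}\le4\sigma .
$$

The same bound holds when $\|X^*V\|\le\sigma$, by using $K_\sigma$ instead.

**(b) The event $\mathcal B_I$ holds for at least $N^{2-2\gamma}/32$ pairs.** Let the columns of the $N\times2$ matrix $U$ be orthonormal left singular vectors for the two smallest singular values of $X$. Then $\|U^*X\|=s\le\sigma_0$. By (a), each row of $U$ has squared norm at most $4\sigma_0$.

Let $U_I$ be the $2\times2$ submatrix of $U$ with rows in $I$. The Cauchy–Binet formula and Hadamard's inequality give

$$
\sum_{|I|=2}|\det U_I|^2=1,\qquad|\det U_I|^2\le16\sigma_0^2 .
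$$

There are fewer than $N^2/2$ pairs, so those with $|\det U_I|<1/N$ contribute at most $1/2$ to the sum. Hence at least $1/(32\sigma_0^2)=N^{2-2\gamma}/32$ pairs satisfy $|\det U_I|\ge1/N$. For such a pair,

$$
\|U_I^{-1}\|=\frac{\|U_I\|}{|\det U_I|}\le N\sqrt{8\sigma_0}.
$$

The matrix $XV^I$ vanishes outside the rows in $I$. So $U^*XV^I=U_I^*(XV^I)_I$, and

$$
\|XV^I\|\le\|U_I^{-1}\|\,\|U^*X\|\le6\sqrt8\,\delta N^{-1/2+\gamma/2}\le\sigma_1 .
$$

By (a) again, each row of $V^I$ has squared norm at most $4\sigma_1\le N\sigma_1^2=b^2$. Thus $\mathcal B_I$ holds.

**(c) We have $e\le2e_I$ for all but $CN^{2-3\gamma}$ pairs.** Let $T$ be the $N\times2$ matrix whose columns are the coordinate vectors indexed by $I$. The block inversion formula reads

$$
K=K^I+KT(T^*KT)^{-1}T^*K .
$$

By (4) and (5), $T^*KT\ge c/\eta$. Also $H\le H^I$, because $X^*X\ge Y^*Y$. Multiplying the identity by $\eta^2H$ and taking the trace therefore gives

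$$
e\le e_I+d_I,\qquad d_I:=C\eta^3\sum_{i\in I}(KHK)_{ii}\ge0 .
$$

Since $K^2\le\eta^{-2}K$,

$$
\sum_{|I|=2}d_I\le CN\eta^3\operatorname{tr}(HK^2)\le CN\eta\operatorname{tr}(HK)=\frac{CN}{\eta}\,e .
$$

So $d_I>e/2$ for at most $2CN/\eta=2CN^{2-3\gamma}$ pairs. Every other pair satisfies $e\le2e_I$.

**Conclusion.** For large $N$, steps (b) and (c) leave at least $N^{2-2\gamma}/64$ pairs for which both $\mathcal B_I$ and $e\le2e_I$ hold. Hence

$$
(e+N)\,\mathbf 1\{s\le6\delta/N\}\,\mathbf 1_{\mathcal G}\le128\,N^{2\gamma-2}\sum_{|I|=2}(e_I+N)\,\mathbf 1_{\mathcal B_I}.
$$

Take expectations and apply (9). Since $e\le N^3$, the event $\mathcal G^c$ contributes at most $CN^{-7}$. This is absorbed in the stated bound, because $b^{4\beta}\ge N^{-4}$. ∎

## 6. Proof of Theorem 1

Put $t=\delta/(N\eta)=\delta N^{-3\gamma}$, which is at most $1/4$ for large $N$. If $s(w)\le\delta/N$ for some $w\in D_r$, then Lemma 3 gives

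$$
\int_{D_{r+1}}(e+N)\,\mathbf 1\{s\le6\delta/N\}\,d^2z\ge\pi t^2 .
$$

Apply Markov's inequality and Fubini's theorem, then Lemma 6, and then Lemma 4:

$$
\begin{aligned}
\mathbb P\Big(\min_{D_r}s\le\frac\delta N\Big)
&\le\frac1{\pi t^2}\int_{D_{r+1}}\mathbb E\big[(e+N)\,\mathbf 1\{s\le6\delta/N\}\big]\,d^2z\\
&\le\frac{CN^{2\gamma}(\delta N^\gamma)^{4\beta}}{t^2}\,\max_{|I|=2}\,\mathbb E\int_{D_{r+1}}(e_I+N)\,d^2z\\
&\le CN^{(9+4\beta)\gamma}\,\delta^{4\beta-2}.
\end{aligned}
$$

Choosing $\gamma\le\xi/17$ proves (3), and with it (2). ∎
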